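\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\cof}{Cof}

\title{A note on minimizers of gradient polyconvex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bene\v{s}ov\'a,
Kru\v{z}\'ik and Schl\"omerkemper that gradient polyconvex energies have
minimizers and that, for large enough exponents, the Jacobians of these
minimizers stay away from zero. Once the cofactor matrix is prescribed, at most
one deformation gradient has finite energy, so the energy density is convex in
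all remaining variables. One application of an elementary semicontinuity lemma
then shows that the limit of a minimizing sequence is both admissible and
minimal. Neither the weak continuity of minors nor the pointwise convergence of
deformation gradients is used, and the hypotheses $p\ge2$, $q\ge p/(p-1)$ are
weakened to $p,q>1$. The bound on the Jacobian follows by applying the Sobolev
embedding to its logarithm.
\end{abstract}

\section{Introduction}

In nonlinear elastostatics, the equilibria of a hyperelastic body
$\Omega\subset\R^3$ are sought among the minimizers of
\[
y\mapsto\int_\Omega W(\nabla y)\md x-\ell(y).
\]
Here $y:\Omega\to\R^3$ is the deformation, $W$ is the stored energy density and
$\ell$ accounts for the loads. A realistic density is infinite for
$\det F\le0$ and blows up as $\det F\to0_+$. Ball \cite{ball} proved that
minimizers exist if such a density is polyconvex and suitably coercive. Many
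densities, for example the multiwell energies of shape-memory alloys, are not
polyconvex. One remedy, going back to Toupin \cite{toupin}, is to let the energy
depend on $\nabla^2y$. For such materials, Healey and Kr\"omer \cite{hk} found
growth conditions under which bounded energy forces
$\det\nabla y\ge\varepsilon>0$.

Bene\v{s}ov\'a, Kru\v{z}\'ik and Schl\"omerkemper \cite{bks} showed that a convex
dependence on $\nabla[\cof\nabla y]$ can replace the dependence on $\nabla^2y$,
and called the resulting energies \emph{gradient polyconvex}. Their main theorem
\cite[Proposition~5.1]{bks} provides minimizers under any lower semicontinuous
locking constraint $L(\nabla y)\le0$, together with a uniform lower bound on
their Jacobians. This theorem and its two variants
\cite[Propositions~5.3 and~5.4]{bks} are our subject. The other results of
\cite{bks}, including those on relaxation, are neither used nor discussed.

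The existence proof in \cite{bks} runs as follows. The weak limits of the
cofactors and determinants along a minimizing sequence are identified by the
weak continuity of minors. Compact embedding makes the cofactors converge almost
everywhere. Fatou's lemma shows that the limiting Jacobian is positive. Cramer's
rule then gives convergence of the deformation gradients almost everywhere, and
so in measure. Finally, a general semicontinuity theorem
\cite[Corollary~7.9]{fl} is invoked. The later proof in \cite{kps} has the same
steps, and the treatments in \cite{horak,kz} build on this approach. The bound on
the Jacobian is obtained in \cite{bks} by two arguments by contradiction, one for
a single minimizer and one for uniformity, using H\"older continuity and the cone
property as in \cite{hk}. Quantitative forms of the Healey--Kr\"omer argument can
be found in \cite{kv,mr}.

In Section~\ref{sec:gp}, we keep only the compact embedding and the
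semicontinuity step of this existence proof. We treat the cofactor as an
independent variable $H$ and set the density equal to $+\infty$ unless
$H=\cof F$ and $L(F)\le0$. As noted in \cite{bks}, a matrix with positive
determinant is determined by its cofactor. Our observation is that the extended
density is therefore, for fixed $H$, \emph{jointly convex} in the placeholders of
$\nabla y$ and $\nabla H$. Weak convergence of $\nabla y_k$ is thus enough, and
finiteness of the limiting energy enforces all pointwise constraints at once.

The two lemmas that we need are proved in Section~\ref{sec:prelim}. The first is
classical, as is its proof by the lemmas of Mazur and Fatou; see
\cite{berkovitz,cesari} and \cite[Chapter~VIII]{et}, and \cite{ioffe} for the
general theory. Encoding constraints by the value $+\infty$ is also a standard
device of convex analysis and optimal control. The second lemma is a bound of
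Healey--Kr\"omer type. We prove it by estimating a logarithm, an idea familiar
from elliptic regularity theory \cite{moser}.

\medskip
\noindent In summary, this note
\begin{itemize}
\item proves the existence of minimizers without the weak continuity of minors,
for all $p,q>1$, see Proposition~\ref{prop:main}(i);
\item derives the lower bound on the Jacobian from H\"older's inequality and the
Sobolev embedding, uniformly on every sublevel set of the energy, see
Proposition~\ref{prop:main}(ii);
\item obtains both variants by the same argument, see
Propositions~\ref{prop:x} and~\ref{prop:det}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain and
$\Gamma_0\subset\partial\Omega$ is a measurable set of positive surface measure.
All exponents are finite, $|\cdot|$ is the Euclidean norm of vectors, matrices
and tensors, and $\wto$ denotes weak convergence. Besides the inequality of
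H\"older and the lemma of Fatou, we use the following textbook facts
\cite{af,ciarlet,et}.
\begin{itemize}
\item[(F1)] (Mazur) If $v_k\wto v$ in a Banach space, then for every $k$ the
limit $v$ lies in the norm closure of the convex hull of $\{v_j:j\ge k\}$.
\item[(F2)] A convex lower semicontinuous function $g:\R^N\to[0,+\infty]$ is the
pointwise supremum of the affine functions $a$ with $a<g$ on $\R^N$.
\item[(F3)] Let $p>1$. A bounded sequence in $W^{1,p}(\Omega)$ has a subsequence
that converges weakly in $W^{1,p}(\Omega)$ and, to the same limit, almost
everywhere. The trace operator is weakly continuous, and
$\|v\|_{W^{1,p}}\le C\|\nabla v\|_{L^p}$ whenever $v=0$ on $\Gamma_0$.
\item[(F4)] Let $t>3$. Then $W^{1,t}(\Omega)$ embeds continuously into
$C(\overline\Omega)$, and
$\|uv\|_{W^{1,t}}\le C\|u\|_{W^{1,t}}\|v\|_{W^{1,t}}$. If $u\in W^{1,t}(\Omega)$
and $\varphi$ is $C^1$ near $u(\overline\Omega)$, then
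$\varphi(u)\in W^{1,t}(\Omega)$ and $\nabla[\varphi(u)]=\varphi'(u)\nabla u$.
\end{itemize}
Statements about values on $\overline\Omega$ refer to continuous representatives.

\bigskip
\noindent{\bf Lower semicontinuity.} The first lemma concerns integrands that are
convex and superlinear in the weakly converging variable.

\begin{lemma}\label{lem:lsc}
Let $f:\R^m\times\R^N\to[0,+\infty]$ be lower semicontinuous and convex in its
second argument, and let $f(u,v)\ge c|v|^\gamma-C$ for some $c,C>0$ and
$\gamma>1$. If the measurable maps $u_k:\Omega\to\R^m$ converge to $u$ almost
everywhere and $v_k\wto v$ in $L^1(\Omega;\R^N)$, then
\[
\int_\Omega f(u,v)\md x\le\liminf_{k\to\infty}\int_\Omega f(u_k,v_k)\md x .
\]
\end{lemma}

\begin{proof}
Passing to a subsequence, we may assume that the integrals on the right converge
to some $\Lambda<+\infty$. By (F1), there are finite convex combinations
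$w_k=\sum_{j\ge k}\lambda_{kj}v_j$ with $\|w_k-v\|_{L^1}\le2^{-k}$, so that
$w_k\to v$ almost everywhere. Put
$e_k:=\sum_{j\ge k}\lambda_{kj}f(u_j,v_j)$, omitting terms of weight zero. Then
$\int_\Omega e_k\md x\to\Lambda$. By Fatou's lemma, it suffices to show that
\begin{equation}\label{eq:pointwise}
f(u(x),v(x))\le\liminf_{k\to\infty}e_k(x)
\end{equation}
at each point $x$ where $u_k(x)\to u(x)$ and $w_k(x)\to v(x)$.

Let $a$ be affine with $a<f(u(x),\cdot)$ on $\R^N$. Then $a\le f(u_j(x),\cdot)$
for all large $j$. Indeed, otherwise $f(u_j(x),z_j)<a(z_j)$ for infinitely many
$j$ and suitable $z_j\in\R^N$. These $z_j$ are bounded because $\gamma>1$, and at
a cluster point $z$ lower semicontinuity gives $f(u(x),z)\le a(z)$, a
contradiction. Hence, for large $k$,
\[
e_k(x)\ge\sum_{j\ge k}\lambda_{kj}\,a(v_j(x))=a(w_k(x))\longrightarrow a(v(x)).
\]
Taking the supremum over $a$ and using (F2), we obtain \eqref{eq:pointwise}.
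\end{proof}

\begin{remark}\label{rem:x}
The proof of \eqref{eq:pointwise} takes place at a fixed $x$. The lemma therefore
holds, with the same proof, for a Lebesgue$\,\otimes\,$Borel measurable integrand
$f(x,u,v)$ that satisfies the hypotheses for almost every $x\in\Omega$.
\end{remark}

\medskip
\noindent{\bf Uniform positivity.} The second lemma turns integrability of $1/d$
into a pointwise lower bound on $d$.

\begin{lemma}\label{lem:log}
Let $\beta,\sigma,K>0$ and $1/\beta+1/\sigma<1/3$. There is $\varepsilon>0$ such
that $d\ge\varepsilon$ on $\overline\Omega$ for every $d\in W^{1,\beta}(\Omega)$
that is positive almost everywhere and satisfies
$\|d\|_{W^{1,\beta}}+\|1/d\|_{L^\sigma}\le K$.
\end{lemma}

\begin{proof}
Define $t$ by $1/t=1/\beta+1/\sigma$, so that $3<t<\min(\beta,\sigma)$. For
$0<\delta\le1$, the function $w:=\log(d+\delta)$ belongs to
$W^{1,\beta}(\Omega)$ by (F4), and almost everywhere
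\[
|w|\le d+\frac1d,\qquad |\nabla w|\le\frac{|\nabla d|}{d}.
\]
H\"older's inequality gives $\|w\|_{W^{1,t}}\le C(K+K^2)$. By (F4), $|w|\le C'$
on $\overline\Omega$, with $C'$ independent of $d$ and $\delta$. Thus
$d+\delta\ge e^{-C'}$, and we let $\delta\to0$.
\end{proof}

\section{Gradient polyconvexity}\label{sec:gp}

We begin with the setting of \cite[Section~5]{bks}.

\begin{definition}
The functional
\begin{equation}\label{eq:I}
I(y):=\int_\Omega\hat W(\nabla y,\nabla[\cof\nabla y])\md x
\end{equation}
is \emph{gradient polyconvex} if
$\hat W:\R^{3\times3}\times\R^{3\times3\times3}\to\R\cup\{+\infty\}$ is lower
semicontinuous and $\hat W(F,\cdot)$ is convex for each $F$.
\end{definition}

The coercivity condition is that, for some $c>0$,
\begin{equation}\label{eq:growth}
\hat W(F,\Delta)\ge
\begin{cases}
c\big(|F|^p+|\cof F|^q+(\det F)^r+(\det F)^{-s}+|\Delta|^q\big)&\text{if }\det F>0,\\
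+\infty&\text{if }\det F\le0.
\end{cases}
\end{equation}
Fix $y_0\in W^{1,p}(\Omega;\R^3)$, a bounded linear functional $\ell$ on
$W^{1,p}(\Omega;\R^3)$, and a lower semicontinuous function
$L:\R^{3\times3}\to\R$. We minimize $J:=I-\ell$ over
\begin{align*}
\mathcal A:=\big\{y\in W^{1,p}(\Omega;\R^3):\ 
&\cof\nabla y\in W^{1,q}(\Omega;\R^{3\times3}),\ \det\nabla y\in L^r(\Omega),\
(\det\nabla y)^{-s}\in L^1(\Omega),\\
&\det\nabla y>0\text{ and }L(\nabla y)\le0\text{ a.e.},\
y=y_0\text{ on }\Gamma_0\big\}.
\end{align*}
The next statement contains \cite[Proposition~5.1]{bks}, where $p\ge2$,
$q\ge p/(p-1)$ and $r>1$ are required.

\begin{proposition}\label{prop:main}
Let $p,q>1$, $r\ge1$ and $s>0$. Suppose that $I$ is gradient polyconvex, that
\eqref{eq:growth} holds, and that $J$ is finite at some element of $\mathcal A$.

\noindent (i) The infimum of $J$ over $\mathcal A$ is attained.

\noindent (ii) If $q>3$ and $s>6q/(q-3)$, then for every $M\in\R$ there is
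$\varepsilon>0$ such that $\det\nabla y\ge\varepsilon$ on $\overline\Omega$ for
all $y\in\mathcal A$ with $J(y)\le M$. In particular, one $\varepsilon$ serves
for all minimizers.
\end{proposition}

The only algebra needed is the formula $\cof F=(\det F)F^{-\top}$. For
$\det F>0$ and $H=\cof F$, it gives
\begin{equation}\label{eq:algebra}
\det H=(\det F)^2\qquad\text{and}\qquad F=\sqrt{\det H}\,H^{-\top}.
\end{equation}

\begin{proof}
If $y\in\mathcal A$ and $J(y)\le M$, then \eqref{eq:growth} and (F3), applied to
$y-y_0$, give
\[
c\|\nabla y\|_{L^p}^p\le I(y)\le M+\ell(y)\le M+C(1+\|\nabla y\|_{L^p}).
\]
As $p>1$, this bounds $\|\nabla y\|_{L^p}$ and hence $I(y)$. Consequently,
\begin{equation}\label{eq:bound}
\|y\|_{W^{1,p}}+\|\cof\nabla y\|_{W^{1,q}}
+\int_\Omega(\det\nabla y)^{-s}\md x\le C_M .
\end{equation}

To prove (i), define
\begin{equation}\label{eq:f}
f\big(H,(F,\Delta)\big):=
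\begin{cases}
\hat W(F,\Delta)&\text{if }H=\cof F\text{ and }L(F)\le0,\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}
This function is lower semicontinuous, because the two conditions describe a
closed set. It is convex in $(F,\Delta)$ for each $H$, because by
\eqref{eq:growth} and \eqref{eq:algebra} it can be finite for at most one $F$,
and $\hat W(F,\cdot)$ is convex. Finally, $f\ge c(|F|^p+|\Delta|^q)$. So $f$
satisfies the hypotheses of Lemma~\ref{lem:lsc} with $\gamma=\min(p,q)$.

Let $\{y_k\}\subset\mathcal A$ be a minimizing sequence and
$H_k:=\cof\nabla y_k$. By \eqref{eq:bound} and (F3), along a subsequence,
$y_k\wto y$ in $W^{1,p}$ with $y=y_0$ on $\Gamma_0$, and $H_k\to H$ weakly in
$W^{1,q}$ and almost everywhere. Lemma~\ref{lem:lsc} with $u_k=H_k$ and
$v_k=(\nabla y_k,\nabla H_k)$ yields
\[
\int_\Omega f\big(H,(\nabla y,\nabla H)\big)\md x
\le\liminf_{k\to\infty}I(y_k)=\inf_{\mathcal A}J+\ell(y)<+\infty .
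\]
The integrand is thus finite almost everywhere. By \eqref{eq:f}, this means that
$H=\cof\nabla y$ and $L(\nabla y)\le0$ almost everywhere, and that the integral
equals $I(y)$. Since $I(y)$ is finite, \eqref{eq:growth} supplies the conditions
on $\det\nabla y$ in the definition of $\mathcal A$. Hence $y\in\mathcal A$ and
$J(y)\le\inf_{\mathcal A}J$.

To prove (ii), let $y\in\mathcal A$ with $J(y)\le M$, and put
$d:=\det\cof\nabla y=(\det\nabla y)^2$. Being a polynomial in $\cof\nabla y$, the
function $d$ is bounded in $W^{1,q}(\Omega)$ in terms of $C_M$, by (F4) and
\eqref{eq:bound}. Also $\int_\Omega d^{-s/2}\md x\le C_M$. The hypothesis on $s$
says precisely that $1/q+2/s<1/3$. Lemma~\ref{lem:log} with $\beta=q$ and
$\sigma=s/2$ therefore bounds $\det\nabla y=\sqrt d$ from below on
$\overline\Omega$ by a positive constant independent of $y$.
\end{proof}

\begin{remark}
The proof of (i) uses only two properties of the cofactor: it is continuous, and
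it is injective on the matrices with positive determinant. That its entries are
null Lagrangians plays no role.
\end{remark}

\begin{remark}
The conclusion of (ii) also holds if $1/p+1/q+1/s<1/3$, which is a weaker
condition when $p>s$. Indeed, write $F=\nabla y$ and $H=\cof F$. Since $q>3$,
we have $\partial_id=\cof H:\partial_iH=(\det F)\,F:\partial_iH$ by
\eqref{eq:algebra}. The function $w=\log(d+\delta)$ therefore satisfies
\[
|w|\le d+\frac{2}{\det F},\qquad|\nabla w|\le\frac{|F|\,|\nabla H|}{\det F},
\]
and the proof of Lemma~\ref{lem:log} applies with $1/t=1/p+1/q+1/s$. On the other
hand, the argument of \cite{hk} can handle equality in the condition on the
exponents in Lemma~\ref{lem:log}, whereas the logarithmic estimate cannot. That
borderline case is not part of \cite[Proposition~5.1]{bks}.
\end{remark}

We turn to the two variants. In the first, \cite[Proposition~5.3]{bks}, the
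density also depends on $x$, $y$ and $(\nabla y)^{-1}$:
\begin{equation}\label{eq:Ix}
I(y):=\int_\Omega\mathbb W\big(x,y,\nabla y,(\nabla y)^{-1},
\nabla[\cof\nabla y]\big)\md x .
\end{equation}
Here $\mathbb W$ is a normal integrand, that is, it is
Lebesgue$\,\otimes\,$Borel measurable and, for almost every $x$, lower
semicontinuous in the other variables. Given $g\in L^1(\Omega)$, put
$\tilde W(x,z,F,\Delta):=\mathbb W(x,z,F,F^{-1},\Delta)+g(x)$ if $\det F>0$, and
$\tilde W(x,z,F,\Delta):=+\infty$ otherwise.

\begin{proposition}\label{prop:x}
Let $p,q>1$, $r\ge1$ and $s>0$. Suppose that, for almost every $x$ and all
$z\in\R^3$, the function $\tilde W(x,z,\cdot,\cdot)$ is convex in $\Delta$ and
obeys \eqref{eq:growth} with a fixed $c>0$. If $J=I-\ell$, with $I$ from
\eqref{eq:Ix}, is finite at some element of $\mathcal A$, then both assertions of
Proposition~\ref{prop:main} hold.
\end{proposition}

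\begin{proof}
Replacing $\mathbb W$ by $\tilde W$ changes $J$ by a constant. Estimate
\eqref{eq:bound}, and with it (ii), used only \eqref{eq:growth}. For almost every
$x$, the function $\tilde W(x,\cdot,\cdot,\cdot)$ is lower semicontinuous. This
is inherited from $\mathbb W$ where $\det F>0$, and follows from the term
$(\det F)^{-s}$ in \eqref{eq:growth} where $\det F\le0$. Define $f$ by
\eqref{eq:f} with $\tilde W(x,z,F,\Delta)$ in place of $\hat W(F,\Delta)$. By
(F3), we may assume that also $y_k\to y$ almost everywhere. The proof of (i) now
applies with $u_k=(y_k,H_k)$, in view of Remark~\ref{rem:x}.
\end{proof}

In the second variant, \cite[Proposition~5.4]{bks}, the gradient of the Jacobian
enters as well:
\begin{equation}\label{eq:Idet}
I(y):=\int_\Omega\hat W(\nabla y,\nabla[\cof\nabla y],\nabla[\det\nabla y])\md x .
\end{equation}
The admissible set is
$\mathcal A':=\{y\in\mathcal A:\det\nabla y\in W^{1,r}(\Omega)\}$.

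\begin{proposition}\label{prop:det}
Let $p,q,r>1$ and $s>0$. Suppose that $\hat W(F,\Delta,\eta)$ is lower
semicontinuous, is convex in $(\Delta,\eta)$, and obeys \eqref{eq:growth} with
$c|\eta|^r$ added to the right-hand side. Let $J=I-\ell$, with $I$ from
\eqref{eq:Idet}, be finite at some element of $\mathcal A'$.

\noindent (i) The infimum of $J$ over $\mathcal A'$ is attained.

\noindent (ii) If $r>3$ and $s>3r/(r-3)$, then for every $M\in\R$ there is
$\varepsilon>0$ such that $\det\nabla y\ge\varepsilon$ on $\overline\Omega$ for
all $y\in\mathcal A'$ with $J(y)\le M$.
\end{proposition}

\begin{proof}
Estimate \eqref{eq:bound} now also controls $\|\det\nabla y\|_{W^{1,r}}$. For
(i), repeat the proof of Proposition~\ref{prop:main}(i) with the pair
$(\cof F,\det F)$ in place of $\cof F$. This pair again determines $F$. The maps
$H_k:=(\cof\nabla y_k,\det\nabla y_k)$ are bounded in $W^{1,q}\times W^{1,r}$,
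and Lemma~\ref{lem:lsc} applies with $\gamma=\min(p,q,r)$. For (ii), the
hypothesis reads $1/r+1/s<1/3$, so we apply Lemma~\ref{lem:log} to
$d=\det\nabla y$ with $\beta=r$ and $\sigma=s$.
\end{proof}

\end{document}
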